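\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\textsc{SandQuota}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\eps}{\varepsilon}

\title{Ordinal Scheduling\\\Large The Optimal Ratio to Four Decimals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ordinal scheduling, jobs must be assigned to $m$ identical machines when only the order of their processing times is known. An algorithm is measured by the worst-case ratio between its makespan and the optimal one. Liu, Sidney, and van Vliet (1996) showed that the best ratio achievable for all $m$ lies between $\frac32$ and $\frac53$. Feige and Huang (2023) lowered the upper bound to $\frac85$ in the equivalent setting of picking sequences for chores. We determine the ratio up to an additive $10^{-4}$. We give an explicit algorithm with ratio at most $1.5267$ for every $m$, and we prove that no deterministic algorithm achieves $1.5266$ when $m$ is large. Both bounds come from one imbalanced distribution of infinitesimal jobs, which can be rounded to discrete jobs at almost no cost. The same bounds hold for maximin-share allocations of chores from ordinal preferences.
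\end{abstract}

\section{Introduction}

Schedules often have to be fixed before all data are available. In \emph{online scheduling}, the future jobs are missing~\cite{PST04}. In \emph{speed-robust scheduling}, jobs are grouped before the number or the speeds of the machines are known~\cite{EHMNSS23,SZ20}. In \emph{ordinal scheduling}, the processing times are missing, but the scheduler knows how they compare~\cite{LSV96}. This happens, for example, when the running time of a job is an unknown increasing function of its input size. The ordinal model has also been studied with machine speeds~\cite{TH01}, with cardinality constraints~\cite{ELLMR22}, and with an order that is only predicted~\cite{XCT26}.

We consider its basic version. There are $m$ identical machines and $n$ jobs with unknown processing times $p_1\ge\dots\ge p_n\ge0$. An \emph{ordinal algorithm} deterministically assigns each index $j\in\{1,\dots,n\}$ to a machine, knowing only $m$ and $n$. The load of a machine is the total processing time of its jobs, and the makespan is the largest load. Let $\opt$ be the smallest makespan achievable with known processing times. An algorithm is \emph{$\rho$-approximate} if its makespan is at most $\rho\cdot\opt$ on every instance.

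Liu, Sidney, and van Vliet~\cite{LSV96} introduced this problem and solved it for two and three machines. For general $m$, they gave a $\frac53$-approximate algorithm and an asymptotic lower bound of $\frac32$. The problem reappeared in fair division, where one asks how well the maximin share can be approximated when chores are allocated from rankings alone. In that setting, Aziz, Li, and Wu~\cite{ALW24} obtained the ratio $\frac53$, and Feige and Huang~\cite{FH23} proved an upper bound of $\frac85$ and an asymptotic lower bound of $\frac32$. Feige and Huang use \emph{ridge orders}, in which machine $i$ receives jobs $i$ and $2m+1-i$. Their computations suggest that ridge orders achieve $1.543$, and they show that this restricted class cannot beat approximately $1.524$. To our knowledge, $\frac32$ and $\frac85$ are the best bounds proved so far for the general problem.

\subsection*{Our Contribution}

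We narrow this gap to $10^{-4}$. For $m\ge20000$, no ordinal algorithm is $1.5266$-approximate (Theorem~\ref{thm:lower}). For every $m$, there is a $1.5267$-approximate ordinal algorithm (Theorem~\ref{thm:upper}). The algorithm does not need to know $n$, whereas the lower bound allows this knowledge. Both results carry over to chores (Corollary~\ref{cor:chores}). Table~\ref{tab:results} compares them with earlier work.

Our approach follows the one that Eberle, Hoeksma, Megow, N\"olke, Schewior, and Simon~\cite{EHMNSS23} developed for speed-robust scheduling. They first consider infinitesimal jobs, called \emph{sand}. Adversarial instances that each target one bag limit how much sand the bags can take, and the requirement that all sand be packed determines the ideal, imbalanced bag sizes. They then scale these sizes and round them down for discrete jobs. Where the sizes vary gradually, rounding loses only about half a job per bag on average.

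In our setting, the adversary targets a machine by making its first few jobs large and turning all later jobs into sand. A machine whose first, second, or fourth job comes early must therefore take less sand. We show that every algorithm has many such machines and that their deficits add up. For the upper bound, we turn the resulting sand shares into quotas on the number of jobs per machine. The quotas have an additive slack that averages about $0.618$ jobs. This pays for the rounding, so no scaling is needed.

Two further ingredients have predecessors. The shares forced by early first jobs form the load profile that Englert, \"Ozmen, and Westermann~\cite{EOW14} use for scheduling with a reordering buffer. Feige and Huang~\cite{FH23} let each agent pick at a rate determined by her first two chores, and reduce feasibility to a counting condition. Our plain machines and those of types 1 and 2 below correspond to their agents. The new elements are the early fourth jobs, the departure from ridge orders, a proof of the counting condition for all $m$ at the resulting ratio, and a lower bound that assumes nothing about the form of the algorithm.

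\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
 & Lower bound (large $m$) & Upper bound (all $m$)\\
\midrule
Liu, Sidney, and van Vliet~\cite{LSV96} & $1.5$ & $5/3$\\
Feige and Huang~\cite{FH23} & $1.5$ & $1.6$\\
This paper & $1.5266$ (Theorem~\ref{thm:lower}) & $1.5267$ (Theorem~\ref{thm:upper})\\
\bottomrule
\end{tabular}
\caption{Proved bounds on the ratio of ordinal algorithms.}\label{tab:results}
\end{table}

\section{Ordinal Scheduling with Infinitesimal Jobs}\label{sec:sand}

Here we study instances in which all but the first $3m$ jobs are sand. We describe the ideal distribution of the sand in Section~\ref{sec:shares} and prove the lower bound in Section~\ref{sec:lower}.

\subsection{The Ideal Shares}\label{sec:shares}

Throughout, $\rho$ is either $1.5266$ or $1.5267$, and $z^+=\max\{z,0\}$. We call $j/m$ the \emph{position} of job $j$ and set
\[
\sigma=\rho-1,\qquad \eps=\rho-\tfrac32,\qquad \kappa=1-\frac{\sigma}{3-\rho},\qquad \xi=1+\frac1\kappa .
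\]
Let $(r_1,r_2,r_4)=(1,2,3)$. For $k\in\{1,2,4\}$, define the non-increasing function
\[
F_k(x)=\frac{k-\rho x}{r_k-x}=\rho-\frac{\rho r_k-k}{r_k-x}\quad\text{for }x\le \frac k\rho,
\qquad F_k(x)=0\quad\text{for }x>\frac k\rho .
\]

The following intuition is not used in the proofs. Say that a machine has \emph{share} $d$ if it receives a $d/m$ fraction of the sand. Shares average to $1$ and cannot exceed $\rho$, so the \emph{deficits} $\rho-d$ average to $\sigma$. A machine whose $k$-th job is at position $x$ has deficit at least $F_k(x)$, because all jobs up to position $x$ might have size $1/r_k$. The positions in $(0,1/\rho]$ must be taken as first jobs, and those in $(1,2/\rho]$ are best taken as second jobs. A machine with its first job at $x<1/\rho$ and deficit exactly $F_1(x)$ cannot take its third job before position
\[
R(x)=1+\frac{1-x}{1-\kappa}.
\]
Third jobs are then in short supply from position $\xi$ on, and a $\kappa$ fraction of the jobs in $(\xi,4/\rho]$ must be taken as fourth jobs. Altogether, we expect an average deficit of at least $L=L_1+L_2+L_4$, where
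\begin{align*}
L_1&=\int_0^{1/\rho}F_1=1-\sigma\ln\frac\rho\sigma, \qquad\qquad
L_2=\int_1^{2/\rho}F_2=2-\rho-2\sigma\ln\frac{\rho}{2\sigma},\\
L_4&=\kappa\int_\xi^{4/\rho}F_4=\kappa\left(4-\rho\xi-(3\rho-4)\ln\frac{3-\xi}{3-4/\rho}\right).
\end{align*}
Table~\ref{tab:values} shows that $L>\sigma$ for $\rho=1.5266$ and $L<\sigma$ for $\rho=1.5267$.

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\toprule
$\rho$ & $\kappa$ & $\xi$ & $L_1$ & $L_2$ & $L_4$ & $L$\\
\midrule
$1.5266$ & $0.642595$ & $2.556189$ & $0.439510$ & $0.082442$ & $0.004764$ & $0.526715$\\
$1.5267$ & $0.642503$ & $2.556412$ & $0.439469$ & $0.082399$ & $0.004706$ & $0.526573$\\
\bottomrule
\end{tabular}
\caption{The constants, each with an error below $10^{-6}$.}\label{tab:values}
\end{table}

\subsection{The Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For $m\ge20000$, no ordinal algorithm is $1.5266$-approximate.
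\end{theorem}

Let $\rho=1.5266$ and suppose that a $\rho$-approximate algorithm exists. Let $n_i$ be the number of jobs that it assigns to machine $i$ when there are $n$ jobs. Choose a sequence $n\to\infty$ along which the assignment of the first $3m$ jobs is constant and each $mn_i/n$ converges. The limits are the shares of the machines. They are non-negative and sum to $m$.

Fix a machine with share $d$ and deficit $\Delta=\rho-d$. Let $x_k$ be the position of its $k$-th job, with $x_0=0$, and with $x_k=\infty$ if the machine has fewer than $k$ of the first $3m$ jobs. A \emph{test} is a vector $(q_1,\dots,q_k)$ of positive numbers such that $x_k<\infty$ and, in the sequence $1,q_1,\dots,q_k$, each entry is an integer multiple of the next. Its \emph{weight} and \emph{volume} are
\[
W=\sum_{l=1}^k q_l\qquad\text{and}\qquad V=\sum_{l=1}^k q_l\,(x_l-x_{l-1}).
\]

\begin{lemma}\label{lem:test}
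Every test with $V\le1$ satisfies $W+d(1-V)\le\rho$. In particular, $\Delta\ge0$, and
\begin{enumerate}
\item[(i)] if $W>\rho$, then $V>1$;
\item[(ii)] if $\rho V<W\le\rho$, then $\Delta\ge\dfrac{W-\rho V}{1-V}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give size $q_l$ to all jobs with positions in $(x_{l-1},x_l]$. These jobs have total size $mV\le m$. By divisibility, taking them in order fills one machine after another to a load of exactly $1$, so they can be scheduled with makespan at most $1$. Let the other jobs be of equal size with total size $m(1-V)$. For large $n$, the sizes are non-increasing, and adding the small jobs greedily shows that $\opt\le1+o(1)$. The load of our machine tends to $W+d(1-V)$, which proves the inequality. The empty test gives $\Delta\ge0$. Claim (i) follows from $d\ge0$, and (ii) is a rearrangement.
\end{proof}

Apply (i) to two entries $1$, to four entries $\frac12$, and to five entries $\frac13$. This yields
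\begin{equation}\label{eq:basic}
x_2>1,\qquad x_4>2,\qquad x_5=\infty .
\end{equation}
Hence every machine has exactly one of the first $m$ jobs. By (ii), the tests $(1)$, $(\frac12,\frac12)$, and $(\frac13,\frac13,\frac13,\frac13)$ give
\begin{equation}\label{eq:single}
\Delta\ge F_k(x_k)\qquad\text{for }k\in\{1,2,4\}.
\end{equation}

An algorithm could try to pay these deficits only once, by giving several early jobs to the same machine. It could also avoid early fourth jobs by assigning third jobs before $R(x_1)$. The next lemma shows that neither helps. Define
\[
H(x)=F_4(\max\{x,\xi\}),\qquad \eta=F_4(\xi)<0.221 .
\]
The function $H$ is non-increasing, takes values in $[0,\eta]$, and has Lipschitz constant $\rho^2/(3\rho-4)<4.02$. Since $R(0.444)<\xi$, we have
\begin{equation}\label{eq:HR}
H(R(x))=\eta\qquad\text{for }x\ge0.444 .
\end{equation}

\begin{lemma}\label{lem:charge}
Every machine satisfies
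\[
\Delta\ \ge\ F_1(x_1)+F_2(x_2)+F_2(x_3)+H(x_3)+H(x_4)-H(R(x_1)).
\]
\end{lemma}
\begin{proof}
Let $a=(1-\rho x_1)^+$ and $b=(2-\rho x_2)^+$. We first claim that
\begin{equation}\label{eq:two}
\Delta\ge F_1(x_1)+F_2(x_2).
\end{equation}
If $a=0$ or $b=0$, this is~\eqref{eq:single}. Otherwise, the test $(1,\frac12)$ and $x_2>1$ give
\[
\Delta\ge\frac{a+b}{2-x_1-x_2}\ge\frac a{1-x_1}+\frac b{2-x_2},
\]
which is~\eqref{eq:two}. We now distinguish three cases.

\smallskip\noindent\textbf{Case 1: $x_3<2/\rho$.}
The test $(1,\frac13,\frac13)$ gives $2x_1+x_3>3$, so $x_1>0.84$. Thus $F_1(x_1)=0$ and, by~\eqref{eq:HR}, $H(x_3)\le H(R(x_1))$. The right-hand side in the lemma is therefore at most $2F_2(1)+\eta<1.17$. The test $(\frac12,\frac12,\frac12)$ gives $\Delta\ge\rho-2\eps/(2-x_3)>1.44$.

\smallskip\noindent\textbf{Case 2: $x_3\ge2/\rho$ and $x_4<4/\rho$.}
The test $(1,\frac15,\frac15,\frac15)$ gives $4x_1+x_4>5$, so $x_1>0.59$. By~\eqref{eq:HR}, it suffices to show that $\Delta\ge Z$, where
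\[
Z=F_1(x_1)+F_2(x_2)+H(x_4)\le F_1(0.59)+F_2(1)+\eta<1 .
\]
If $a=b=0$, this follows from~\eqref{eq:single}. Otherwise, let $c=4-\rho x_4>0$. Bounding the denominator of $F_k$ from below by $r_k-k/\rho$ yields
\[
Z\le2.9\,a+1.45\,b+2.64\,c .
\]
If $b\ge a$, use the test $(\frac12,\frac12,\frac14,\frac14)$, for which $u:=W-\rho V=(b+c)/4$. If $a>b$, use the test $(1,\frac16,\frac16,\frac16)$, for which $u=(5a+c)/6$. In both cases, $W=\frac32$ and $u\ge Z/18$. As $1-V=(\eps+u)/\rho$ and $18\eps+1<\rho$, we obtain
\[
\Delta\ge\frac{\rho u}{\eps+u}\ge\frac{\rho Z}{18\eps+Z}\ge Z .
\]

\smallskip\noindent\textbf{Case 3: $x_3\ge2/\rho$ and $x_4\ge4/\rho$.}
Now $F_2(x_3)=H(x_4)=0$. By~\eqref{eq:two}, we may assume that $H(x_3)>H(R(x_1))$. Then $x_3<4/\rho$, $x_1<0.444$, and $\delta:=R(x_1)-x_3>0$.

If $x_2<2/\rho$, then the test $(1,\frac12,\frac1{20})$ has weight $1.55$ and volume $\frac{x_1+x_2}2+\frac{x_3-x_2}{20}<0.96$, contradicting Lemma~\ref{lem:test}(i). So $F_2(x_2)=0$, and it suffices to show that
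\begin{equation}\label{eq:case3}
\Delta-F_1(x_1)\ge\min\{\eta,\,4.02\,\delta\}.
\end{equation}
Let $f=\frac{\sigma}{1-x_1}=\frac{3-\rho}{R(x_1)-1}$, so that $F_1(x_1)=\rho-f$. The test $(1,\frac14,\frac14)$ has $1-V=\eps/f+\delta/4>0$. Hence $d\le\eps/(1-V)$, and
\[
\Delta-F_1(x_1)=f-d\ \ge\ \psi(f,\delta):=\frac{f^2\delta}{4\eps+f\delta}.
\]
The function $\psi$ increases in both arguments. If $\delta>0.2$, then $\psi(f,\delta)\ge\psi(\sigma,0.2)>0.26>\eta$. If $\delta\le0.2$, then $R(x_1)<2.821$ and thus $f>0.8$. In this case, $\psi(f,\delta)\ge4.1\,\delta$ for $\delta\le0.06$, and $\psi(f,\delta)\ge\psi(0.8,0.06)>0.24>\eta$ for $\delta\ge0.06$. This proves~\eqref{eq:case3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We sum Lemma~\ref{lem:charge} over all machines. The deficits sum to $\sigma m$. By~\eqref{eq:basic}, each of the jobs $m+1,\dots,2m$ is a second or third job, and each of the first $3m$ jobs is among the first four on its machine. At most $2m$ of them are first or second jobs. Since $H$ is non-increasing, the terms $H(x_3)+H(x_4)$ sum to at least $\sum_{j=2m+1}^{3m}H(j/m)$. Therefore,
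\[
\sigma m\ \ge\ \sum_{j=1}^{m}F_1\Big(\frac jm\Big)+\sum_{j=m+1}^{2m}F_2\Big(\frac jm\Big)+\sum_{j=2m+1}^{3m}H\Big(\frac jm\Big)-\sum_{j=1}^mH\Big(R\Big(\frac jm\Big)\Big).
\]
All four functions are monotone. Replacing each sum by $m$ times the corresponding integral thus causes a total error of at most $F_1(0)+F_2(1)+2\eta<2$. Moreover, $\xi-2=(1-\kappa)(\xi-1)$, so
\[
\int_2^3H-\int_0^1H(R(x))\,dx=\int_2^3H-(1-\kappa)\int_1^3H=\kappa\int_\xi^{4/\rho}F_4=L_4 .
\]
We conclude that $0.5266=\sigma\ge L-2/m>0.52671-0.0001$, a contradiction.
\end{proof}

\section{Ordinal Scheduling with Discrete Jobs}\label{sec:discrete}

We now let $\rho=1.5267$ and show that the shares from Section~\ref{sec:shares} can be realized for arbitrary job sizes.

\subsection{From Shares to Quotas}

We write $[\,\cdot\,]$ for the indicator of a condition. A \emph{quota} is a function of the position $X>0$ of the form
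\[
\lambda(X)=dX+A+B\,[X>1]+C\,[X>2],
\]
where $d,A,B,C\ge0$ and $d+A+B/2+C/3\le\rho$.

\begin{lemma}\label{lem:quota}
Let $\lambda$ be a quota. A machine that receives at most $\lambda(j/m)$ of the first $j$ jobs, for every $j$, has load at most $\rho\cdot\opt$.
\end{lemma}
\begin{proof}
Let $c_j$ be the number of its jobs among the first $j$, and let $p_j=0$ for $j>n$. Its load is
\[
\sum_{j=1}^n c_j\,(p_j-p_{j+1})\le\sum_{j=1}^n\lambda\Big(\frac jm\Big)(p_j-p_{j+1})=\frac dm\sum_{j=1}^np_j+Ap_1+Bp_{m+1}+Cp_{2m+1}.
\]
The average load is at most $\opt$. Every schedule puts $k+1$ of the first $km+1$ jobs on one machine, so $p_{km+1}\le\opt/(k+1)$ for $k\ge0$. The claim follows.
\end{proof}

We use the following quotas. Each satisfies $d+A+B/2+C/3=\rho$.
\begin{itemize}
\item A \emph{plain} machine has quota $\rho X$.
\item A machine of \emph{type $k\in\{1,2,4\}$} with parameter $x\le k/\rho$ has quota
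\[
\lambda_{k,x}(X)=\big(\rho-F_k(x)\big)X+r_kF_k(x)\,[X>r_k-1].
\]
For $X>r_k-1$, this equals $\rho X-F_k(x)(X-r_k)$. If $x>r_k-1$, the quota therefore reaches $k$ at position $x$.
\item A \emph{merged} machine with parameter $x\le0.006$ has $d=2\eps/(1-2x)$, $A=1-dx$, $B=1-d$, and $C=0$. Its quota $\lambda_{\ast,x}$ reaches $1$ at position $x$ and $2$ at position $1+x$.
\end{itemize}

Let $M=\kappa(4/\rho-\xi)\approx0.040875$. The ideal shares call for $(1+\theta)m$ machines of types 1, 2, and 4, where
\begin{equation}\label{eq:slots}
\theta:=\frac3\rho+M-2\approx0.005897\ <\ \alpha:=0.006 .
\end{equation}
This is slightly more than we have, which is the reason for merged machines. Algorithm \alg{} proceeds as follows.
\begin{enumerate}
\item List one machine for each of these types and parameters:
\begin{align*}
&\text{type 1 with } x=i/m, && 1\le i\le\floor{m/\rho},\\
&\text{type 2 with } x=1+i/m, && 1\le i\le\floor{(2/\rho-1)m},\\
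&\text{type 4 with } x=\xi+i/(\kappa m), && 1\le i\le\floor{Mm}.
\end{align*}
\item For $1\le i\le\floor{\alpha m}$, replace the $i$-th machine of type 1 and the $i$-th machine of type 2 by a single merged machine with parameter $i/m$.
\item Add plain machines until there are $m$ machines.
\item For $j=1,2,\dots$, assign job $j$ to the first machine that holds fewer than $\floor{\lambda(j/m)}$ jobs, where $\lambda$ is its quota.
\end{enumerate}
After Step 2, there are fewer than $(1+\theta-\alpha)m+1$ machines, hence at most $m$. So Step 3 is well defined.

\subsection{Rounding the Quotas}\label{sec:rounding}

It remains to show that Step 4 always finds a machine. We say that a machine has $\floor{\lambda(X)}$ \emph{slots} at position $X$, and we write $N(X)$ for the total number of slots. We need $N(X)\ge mX$ whenever $mX$ is a positive integer. Define
\[
u_k(X)=\Big(1-\frac{\sigma(X-1)}{k-\rho}\Big)^+,\qquad v_k(X)=\Big(1-\frac{2\sigma(X-2)}{k-2\rho}\Big)^+ .
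\]
For $X>1$, we have $\lambda_{1,x}(X)=\rho+\sigma\frac{X-1}{1-x}$ and $\lambda_{2,x}(X)=2\rho+2\sigma\frac{X-2}{2-x}$. Consequently,
\begin{equation}\label{eq:lack}
\begin{aligned}
\lambda_{1,x}(X)<k&\iff x<u_k(X) &&\text{for } x\ge0,\ X>1,\ k\ge2,\\
\lambda_{2,x}(X)<k&\iff x-1<v_k(X) &&\text{for } x\ge1,\ X>2,\ k\ge4.
\end{aligned}
\end{equation}
Small positions are handled by direct counting, which we defer to Appendix~\ref{apx:small}.

\begin{lemma}\label{lem:small}
If $X<5/\rho$ and $mX$ is a positive integer, then $N(X)\ge mX$.
\end{lemma}

For all other positions, we bound the average loss due to rounding.

\begin{lemma}\label{lem:large}
If $X\ge5/\rho$, then $N(X)\ge mX$.
\end{lemma}
\begin{proof}
Let $K=\floor{\rho X}$ be the number of slots of a plain machine, and let $\delta_k(x)=K-\floor{\lambda_{k,x}(X)}$. As $X>3$, each $\delta_k$ is non-negative and non-increasing in $x$. Its sum over the machines of type $k$ listed in Step 1 is thus at most $mD_k$, where
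\[
D_1=\int_0^{1/\rho}\delta_1,\qquad D_2=\int_1^{2/\rho}\delta_2,\qquad D_4=\kappa\int_\xi^{4/\rho}\delta_4 .
\]
Hence,
\[
N(X)\ge m(K-D_1-D_2-D_4)+\sum_x\Big(\floor{\lambda_{\ast,x}(X)}+K-\floor{\lambda_{1,x}(X)}-\floor{\lambda_{2,1+x}(X)}\Big),
\]
where the sum runs over the parameters of the merged machines. For such a parameter $x$, we have
\[
\lambda_{1,x}(X)+\lambda_{2,1+x}(X)=3\rho+\frac{\sigma(3X-5)}{1-x},\qquad
\lambda_{\ast,x}(X)+\rho X\ge2+2\eps(X-1)+\rho X=3\rho+\sigma(3X-5).
\]
Since $x\le\alpha$, each of the at most $\alpha m$ summands is at least $-2-0.01X$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
g(X):=K-D_1-D_2-D_4-X\ \ge\ 0.012+0.00006\,X .
\end{equation}

\smallskip\noindent\textbf{Case 1: $X<9/\rho$.}
By~\eqref{eq:lack}, $D_1\le\sum_{k=3}^Ku_k(X)$ and $D_2\le\sum_{k=5}^Kv_k(X)$. Smaller $k$ do not contribute, because $\lambda_{1,x}(X)>2$ and $\lambda_{2,x}(X)>4$. For $x\ge\xi$, we have $F_4(x)(X-3)<0.22\cdot2.9<1$, so $\delta_4\le1$ and $D_4\le M$. Thus,
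\[
g(X)\ge g_K(X):=K-M-X-\sum_{k=3}^Ku_k(X)-\sum_{k=5}^Kv_k(X).
\]
For fixed $K$, the function $g_K$ is concave, so its minimum on $[K/\rho,(K+1)/\rho]$ is attained at an endpoint. The values at the endpoints, rounded down, are as follows.
\[
\begin{array}{c|cccc}
K&5&6&7&8\\\hline
g_K(K/\rho)&0.016&0.132&0.062&0.072\\
g_K((K+1)/\rho)&0.097&0.027&0.037&0.081
\end{array}
\]
The right-hand side of~\eqref{eq:goal} is below $0.013$ in this range.

\smallskip\noindent\textbf{Case 2: $X\ge9/\rho$.}
Let $\{y\}$ denote the fractional part of $y$. Then $\delta_k(x)\le F_k(x)(X-r_k)+\{\lambda_{k,x}(X)\}-\{\rho X\}$. The three types have total mass $1+\theta\ge1$, and $K=\rho X-\{\rho X\}$. Integrating gives
\begin{equation}\label{eq:tail}
g(X)\ge(\sigma-L)X+L_1+2L_2+3L_4-E,
\end{equation}
where
\[
E=\int_0^{1/\rho}\{\lambda_{1,x}(X)\}\,dx+\int_1^{2/\rho}\{\lambda_{2,x}(X)\}\,dx+M .
\]
We claim that the fractional parts in $E$ average to little more than $\frac12$. Let $w$ be positive, smooth, and decreasing on $[y_0,y_1]$. The function $\Psi(y)=(\{y\}^2-\{y\})/2$ is a continuous antiderivative of $\{y\}-\frac12$ with values in $[-\frac18,0]$. Integration by parts yields
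\[
\int_{y_0}^{y_1}\Big(\{y\}-\frac12\Big)w(y)\,dy=\Psi(y_1)w(y_1)-\Psi(y_0)w(y_0)-\int_{y_0}^{y_1}\Psi w'\ \le\ \frac{w(y_0)}8 .
\]
We apply this with $y=\lambda_{k,x}(X)$ and $w=dx/dy$. For type 1, $w(y)=\sigma(X-1)/(y-\rho)^2$ and $w(y_0)=1/(\sigma(X-1))$. For type 2, $w(y)=2\sigma(X-2)/(y-2\rho)^2$ and $w(y_0)=1/(2\sigma(X-2))$. Therefore,
\[
E\le\frac12\Big(\frac3\rho-1\Big)+\frac1{8\sigma(X-1)}+\frac1{16\sigma(X-2)}+M<0.603 .
\]
By Table~\ref{tab:values}, $\sigma-L>0.0001$ and $L_1+2L_2+3L_4>0.618$. So~\eqref{eq:tail} implies~\eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $m\ge1$, algorithm \textup{\alg} is $1.5267$-approximate.
\end{theorem}
\begin{proof}
When job $j$ is considered, $j-1$ jobs have been assigned, and there are at least $j$ slots by Lemmas~\ref{lem:small} and~\ref{lem:large}. Hence Step 4 finds a machine. Quotas are non-decreasing, so every machine respects its quota at every position. Lemma~\ref{lem:quota} now bounds all loads by $\rho\cdot\opt$.
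\end{proof}

\section{Ordinal Allocation of Chores}

Suppose that $n$ chores are to be divided among $m$ agents, each with her own additive, non-negative cost function. The \emph{maximin share} of an agent is the optimal makespan on $m$ machines when her costs are read as processing times. In a \emph{picking sequence}, the agents take turns in a fixed order, and each takes her cheapest remaining chore. The known correspondence with ordinal scheduling~\cite{ALW24,FH23} gives the following.

\begin{coro}\label{cor:chores}
For all $m$ and $n$, there is a picking sequence under which every agent pays at most $1.5267$ times her maximin share. For $m\ge20000$, no deterministic rule that sees only the agents' rankings of the chores guarantees the factor $1.5266$ for all $n$.
\end{coro}
\begin{proof}
When $j$ chores remain, give the turn to the agent whose machine receives job $j$ in \alg. The chore she takes costs her no more than her $j$-th most expensive chore. So her total cost is at most the load of her machine on her own sorted costs, and Theorem~\ref{thm:upper} applies. Conversely, when all agents have the same costs and report the same ranking, a rule that sees only rankings is an ordinal algorithm. Theorem~\ref{thm:lower} then gives the second claim.
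\end{proof}

\section{Concluding Remarks}

We have shown that the best ratio of an ordinal algorithm lies between $1.5266$ and $1.5267$ for every $m\ge20000$. Instances with at most $3m$ large jobs followed by sand are therefore within $10^{-4}$ of the worst case. The upper bound uses only four estimates of the optimum: the average load, $p_1$, $2p_{m+1}$, and $3p_{2m+1}$.

We have not determined the exact constant. Apart from the rounding of $\rho$, the two proofs differ in one point: the ideal shares ask for about $0.6\%$ more machines than exist. The algorithm pays for this by merging machines, while the lower bound does not charge for it. An exact answer would have to identify the cheapest way of combining several early jobs on one machine.

Our results also leave open the optimal ratio for each small $m$, and they give no lower bound for randomized algorithms. Finally, it would be interesting to know whether quotas derived from sand are similarly accurate for machines with different speeds or for agents with different entitlements.

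\appendix

\section{Proofs for Section~\ref{sec:rounding} -- Small Positions}\label{apx:small}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Both $N(X)$ and $mX$ are integers, so it suffices to show that $N(X)>mX-1$. We use two facts. First, machines of type 2 have share at least $2\sigma$, and machines of type 4 have share at least $\rho-F_4(\xi)>1.3$. Second, after Step 2, for any $y$, fewer than $m(y-\alpha)^++1$ machines of type 1 have $x<y$. The same bound holds for machines of type 2 with $x-1<y$.

\smallskip\noindent\textbf{Case 1: $X\le1/\rho$.}
Exactly $mX$ machines are merged or of type 1 and have $x\le X$. Each of them has a slot.

\smallskip\noindent\textbf{Case 2: $1/\rho<X\le1$.}
A machine without a slot is either of type 4, or of type 2 with $x-1<1-2\sigma X$. If $X\ge0.95$, then $2\sigma X>1$ and there is no such machine. Otherwise, their number is less than
\[
m\big((1-2\sigma X-\alpha)^++M\big)+1\le m(1-X)+1 .
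\]
To verify the inequality, note that $M<1-X$, and that $M-\alpha\le2-3/\rho\le(2\sigma-1)X$ by~\eqref{eq:slots}.

\smallskip\noindent\textbf{Case 3: $1<X\le2/\rho$.}
Every machine has a slot. The merged machines with $1+x\le X$ and the machines of type 2 with $x\le X$ have a second one. There are $m(X-1)$ of them.

\smallskip\noindent\textbf{Case 4: $2/\rho<X\le2$.}
A machine with only one slot is either of type 4, or of type 1 with $x<u_2(X)$. If $X\ge1.9$, then $u_2(X)=0$ and $1.3X>2$, so there is no such machine. Otherwise, their number is less than
\[
m\big((u_2(X)-\alpha)^++M\big)+1\le m(2-X)+1 .
\]
At $X=2/\rho$, we have $u_2(X)=1/\rho$, and the inequality follows from~\eqref{eq:slots}. It persists for larger $X$, because $u_2$ decreases at rate $\sigma/(2-\rho)>1$ while it is positive, and $M<2-X$.

\smallskip\noindent\textbf{Case 5: $2<X\le4/\rho$.}
Every machine has at least two slots. Plain machines and those of types 2 and 4 have quota at least $2\rho>3$. Since $u_3(X)>\alpha$, every machine with only two slots is merged or of type 1 and has $x<u_3(X)$. There are at most $mu_3(X)$ such machines, where $u_3(X)=1-(1-\kappa)(X-1)$. More than $\kappa m(X-\xi)-1$ machines of type 4 have $x\le X$ and hence a fourth slot. Using $\kappa(\xi-1)=1$, we get
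\[
N(X)>3m-mu_3(X)+\kappa m(X-\xi)-1=mX-1 .
\]

\smallskip\noindent\textbf{Case 6: $4/\rho<X<5/\rho$.}
Plain machines and those of type 4 have at least four slots, those of type 2 at least three, and all others at least two. We count the slots that are missing to reach four per machine. As $u_4(X)\ge u_3(X)>0.18>\alpha$, the merged machines and those of type 1 together miss at most $m(u_3(X)+u_4(X))$ slots. The machines of type 2 miss fewer than $m(v_4(X)-\alpha)^++1$. It thus suffices to show that
\[
X+u_3(X)+u_4(X)+(v_4(X)-\alpha)^+\le4 .
\]
The left-hand side is convex in $X$. At $X=4/\rho$, we have $X+u_3(X)=3+M$, $u_4(X)=1/\rho$, and $v_4(X)=2/\rho-1$, so its value is $4+\theta-\alpha<4$. At $X=5/\rho$, its value is below $3.98$.
\end{proof}

\end{document}
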